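\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K_\sigma}
\newcommand{\Kp}{\overline{\mathcal K}_\sigma\setminus\{0\}}
\newcommand{\D}{\mathcal D}
\newcommand{\bsa}{\beta_{\sigma,\alpha}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Laplace-Leray commutator in a cone]
{A short proof of the optimal estimate for the Laplace-Leray commutator
in a planar cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cozzi and Pego (Proc.\ Amer.\ Math.\ Soc.\ 139: 1691--1706, 2011) found the
best constant with which the Laplacian controls the Laplace-Leray commutator
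in power-weighted $L^2$ norms on a planar cone. They obtained it by solving
the fourth-order Euler-Lagrange system of a variational problem. We show that,
after a Mellin transform, their estimate is Bessel's inequality for two
explicit orthogonal vectors. We also determine the weights for which the
weighted and unweighted commutators agree, and give a brief proof that strict
control fails in bounded domains with a corner.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the commutator $[\Delta,P]=\Delta P-P\Delta$ near a corner
of a planar domain $\Omega$. Here $P$ is the Leray projection, so that $I-P$
is the orthogonal projection of $L^2$ vector fields onto gradients. For smooth
boundaries, the basic estimate is due to Liu, Liu and Pego.

\begin{theorem}[\cite{LLP}]\label{T.smooth}
If $\Omega\subset\R^N$, $N\ge2$, is a bounded connected $C^3$ domain and
$\beta>\frac12$, then there is a constant $C$ with
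\begin{equation}\label{E.llp}
\int_\Omega|[\Delta,P]u|^2\le\beta\int_\Omega|\Delta u|^2
+C\int_\Omega|\nabla u|^2,\qquad u\in H^2\cap H^1_0(\Omega,\R^N).
\end{equation}
\end{theorem}

The interest of \eqref{E.llp} comes from the Navier-Stokes equations. For a
no-slip flow with viscosity $\nu$ and forcing $f$, the pressure gradient equals
$(I-P)(f-u\cdot\nabla u)+\nu[\Delta,P]u$. Since $\beta<1$ is allowed, the last
term can be absorbed by the viscous term $\nu\Delta u$. The stability and
well-posedness results of \cite{LLP} rest on this.

Cozzi and Pego \cite{CP} showed that a single corner destroys this property.
In polar coordinates, let
\[
\K=\{r>0,\ |\theta|<\gamma\},\qquad \gamma=\sigma/2,\quad 0<\sigma<2\pi .
\]
Following them, we say that $\Omega\subset\R^2$ has a \emph{straight corner}
if, after a rigid motion, it coincides near $0$ with some $\K$, $\sigma\ne\pi$.

\begin{theorem}[\cite{CP}]\label{T.bounded}
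On a bounded planar domain with a straight corner, \eqref{E.llp} is false for
every choice of $\beta<1$ and $C\in\R$.
\end{theorem}

Power weights are a standard remedy at corners \cite{K,KMR}, and Soane and
Rostamian \cite{SR} used them with a view to Navier-Stokes computations. The
main theorem of \cite{CP} gives the best constant on $\K$ in the norm
\[
\|v\|_\alpha^2=\int_{\K}r^{2\alpha}|v|^2\,r\,dr\,d\theta .
\]
Let $\D$ consist of the fields in $C_c^\infty(\Kp,\R^2)$ that vanish on
$\partial\K$. For $u\in\D$, the commutator is the gradient of the
\emph{Stokes pressure}, which solves
\begin{equation}\label{E.bvp}
\Delta p=0\ \text{ in }\K,\qquad
n\cdot\nabla p=n\cdot(\Delta u-\nabla\nabla\cdot u)\
\text{ on }\partial\K\setminus\{0\}.
\end{equation}
In \cite{CP} this problem is solved in the weighted space. We record that
choice in the notation.

\begin{definition}\label{D.pressure}
An \emph{$\alpha$-pressure} of $u\in\D$ is a solution $p\in C^\infty(\Kp)$ of
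\eqref{E.bvp} with $\|\nabla p\|_\alpha<\infty$. Its gradient, which we will
see is unique, is denoted $[\Delta,P]_\alpha u$. If $u$ has no
$\alpha$-pressure, we set $\|[\Delta,P]_\alpha u\|_\alpha=\infty$.
\end{definition}

Thus a finite bound includes the assertion that an $\alpha$-pressure exists.
Our purpose is to give a short proof of the following theorem.

\begin{theorem}[\cite{CP}]\label{T.main}
Let $0<\sigma<2\pi$ and $\alpha\ne1$. The least $\beta\in[0,\infty]$ such that
\begin{equation}\label{E.main}
\|[\Delta,P]_\alpha u\|_\alpha^2\le\beta\,\|\Delta u\|_\alpha^2
\qquad\text{for all }u\in\D
\end{equation}
is $\bsa=\sup_{k>0}\max\{\hat\beta_{+,k},\hat\beta_{-,k}\}$, where
\begin{equation}\label{E.beta}
\hat\beta_{\pm,k}=\frac{(k^2+\alpha^2)(1-e^{-2k\sigma})}{2k^2(1-\alpha)}
\Re\frac{(1-\alpha+ik)(1\pm e^{-(k+i\alpha-2i)\sigma})}
{(1\pm e^{-(k-i\alpha)\sigma})(1-e^{-2(k+i\alpha-i)\sigma})}.
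\end{equation}
\end{theorem}

We have spelled out two conventions that the proof in \cite{CP} uses and the
statement there leaves implicit: $u$ vanishes on the boundary, and the pressure
is taken in the weighted space. Section~\ref{S.blowup} shows that neither can
be dropped. If one keeps the projection $P$ of unweighted $L^2$, the exact
situation is as follows.

\begin{proposition}\label{P.leray}
Let $\alpha\ne1$ and $\D_\alpha=\{u\in\D:\|[\Delta,P]u\|_\alpha<\infty\}$.
Then $[\Delta,P]_\alpha=[\Delta,P]$ on $\D_\alpha$, and $\bsa$ is also the best
constant in \eqref{E.main} on $\D_\alpha$. Moreover, $\D_\alpha=\D$ if and only
if $|\alpha|<\pi/\sigma$.
\end{proposition}

The only earlier proof of Theorem~\ref{T.main} that we know is the original
one. It writes $u$ in the polar frame and diagonalizes the resulting system.
At each Mellin frequency it then proves that a maximizer exists, derives two
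fourth-order equations with eight boundary conditions, and solves them. We keep
Cartesian components, in which the Laplacian is already diagonal. At each
frequency the pressure depends on just two numbers, the values of the vorticity
on the two sides. Green's formula expresses their sum and difference as inner
products of $\Delta u$ with two orthogonal vectors, and Bessel's inequality
gives the constant together with the cases of equality.

Several ingredients are taken from \cite{CP}: the Mellin transform, the
explicit solution for the pressure, reflection symmetry, concentration at one
frequency, and dilation into the corner. Writing the pressure boundary
condition through the vorticity is standard \cite{OID}, as is comparing weights
by moving a contour \cite{K,KMR}. No result of \cite{CP} or \cite{LLP} is
assumed.

Sections~\ref{S.radius} and~\ref{S.angle} contain the whole proof of
Theorem~\ref{T.main}. Proposition~\ref{P.leray} is proved in
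Section~\ref{S.blowup}, and Theorem~\ref{T.bounded} in Section~\ref{S.bounded}.

\section{Mellin transform in the radius}\label{S.radius}

In this section we write both sides of \eqref{E.main} as integrals over a
frequency $k$. We allow complex-valued $u$, since both sides add over real and
imaginary parts. The dot product is bilinear, a prime means $\partial_\theta$,
and $\|\cdot\|$ is the norm of $L^2(-\gamma,\gamma)$. We put
$e_r=(\cos\theta,\sin\theta)$ and $e_\theta=e_r'$.

\subsection{}
Let
\[
\lambda=-\alpha+ik,\qquad\mu=\lambda+1,\qquad
\widehat g(\lambda,\theta)=\int_0^\infty r^{-\lambda}g(r,\theta)\,\frac{dr}r .
\]
This is the Fourier transform of $r^\alpha g$ in the variable $\log r$. It
turns $r\partial_r$ into multiplication by $\lambda$, and Plancherel's theorem
reads $2\pi\|v\|_\alpha^2=\int_\R\|\widehat{rv}\|^2\,dk$.
Set $U=\widehat{u/r}$, so that $U(\pm\gamma)=0$. Since
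$r^2\Delta=(r\partial_r)^2+\partial_\theta^2$,
\begin{equation}\label{E.Iu}
\|\Delta u\|_\alpha^2=\frac1{2\pi}\int_\R\|U''+\mu^2U\|^2\,dk .
\end{equation}

\subsection{}
We have $\Delta u-\nabla\nabla\cdot u=(-\partial_2\omega,\partial_1\omega)$,
where
\begin{equation}\label{E.vort}
\omega=\partial_1u_2-\partial_2u_1
=e_\theta\cdot\partial_ru-r^{-1}e_r\cdot\partial_\theta u .
\end{equation}
So the boundary condition in \eqref{E.bvp} says
$\partial_\theta p=r\partial_r\omega$. On the sides $\partial_ru=0$, and hence
$\widehat\omega=-e_r\cdot U'$ there.

Suppose $p$ is an $\alpha$-pressure, and let $A$ and $B$ be the transforms of
$r\partial_rp$ and $\partial_\theta p$. Equality of mixed partials and
\eqref{E.bvp} give, for almost every $k$,
\begin{equation}\label{E.ode}
A'=\lambda B,\quad B'=-\lambda A,\qquad
B=-\lambda\,e_r\cdot U'\ \text{ at }\theta=\pm\gamma .
\end{equation}
(The transform commutes with restriction to the sides because, by $\Delta p=0$,
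the function $r^\alpha\partial_\theta p$ of $(\theta,\log r)$ lies in
$H^1(-\gamma,\gamma;H^{-1}(\R))$.) Put
\[
w_\pm=(e_r\cdot U')(\gamma)\pm(e_r\cdot U')(-\gamma).
\]
Sine and cosine have only real zeros, so for $k\ne0$ the unique solution of
\eqref{E.ode} is
\begin{equation}\label{E.AB}
\begin{pmatrix}A\\B\end{pmatrix}
=-\frac{\lambda w_+}{2\cos\lambda\gamma}
\begin{pmatrix}\sin\lambda\theta\\ \cos\lambda\theta\end{pmatrix}
-\frac{\lambda w_-}{2\sin\lambda\gamma}
\begin{pmatrix}-\cos\lambda\theta\\ \sin\lambda\theta\end{pmatrix}.
\end{equation}
In particular $\nabla p$ is unique. The two columns on the right are orthogonal
by parity, and each has squared norm
$\int_{-\gamma}^\gamma\cosh2k\theta\,d\theta=k^{-1}\sinh k\sigma$. Also,
$2|\cos\lambda\gamma|^2$ and $2|\sin\lambda\gamma|^2$ equal
$\cosh k\sigma\pm\cos\alpha\sigma$, respectively. Therefore
\begin{equation}\label{E.Ip}
\|[\Delta,P]_\alpha u\|_\alpha^2
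=\frac1{2\pi}\int_\R\bigl(d_+|w_+|^2+d_-|w_-|^2\bigr)\,dk,
\end{equation}
where
\[
d_\pm=\frac{k^2+\alpha^2}{2k}\cdot
\frac{\sinh k\sigma}{\cosh k\sigma\pm\cos\alpha\sigma}.
\]

Conversely, suppose the integral in \eqref{E.Ip} is finite. Then \eqref{E.AB}
has an inverse transform $(a,b)$, which is smooth on $\Kp$ because $w_\pm$
decay rapidly in $k$. By \eqref{E.ode}, the form $a\,dr/r+b\,d\theta$ is closed
and its primitive is an $\alpha$-pressure. So \eqref{E.Ip} holds in
$[0,\infty]$ for every $u\in\D$.

\section{Bessel's inequality in the angle}\label{S.angle}

We now compare the integrands of \eqref{E.Iu} and \eqref{E.Ip} at a fixed
$k\ne0$.

\subsection{}
The solutions of $\Phi''+\mu^2\Phi=0$ with $\Phi_\pm(\gamma)=e_r(\gamma)$ and
$\Phi_\pm(-\gamma)=\mp e_r(-\gamma)$ are
\[
\Phi_+=\Bigl(\cos\gamma\,\frac{\sin\mu\theta}{\sin\mu\gamma},\
\sin\gamma\,\frac{\cos\mu\theta}{\cos\mu\gamma}\Bigr),\quad
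\Phi_-=\Bigl(\cos\gamma\,\frac{\cos\mu\theta}{\cos\mu\gamma},\
\sin\gamma\,\frac{\sin\mu\theta}{\sin\mu\gamma}\Bigr).
\]
Since $U(\pm\gamma)=0$, two integrations by parts give
\[
w_\pm=\int_{-\gamma}^\gamma(U''+\mu^2U)\cdot\Phi_\pm\,d\theta .
\]
By parity, $\Phi_+$ and $\Phi_-$ are orthogonal. Bessel's inequality gives
$\sum_\pm|w_\pm|^2/\|\Phi_\pm\|^2\le\|U''+\mu^2U\|^2$, and so
\begin{equation}\label{E.bessel}
d_+|w_+|^2+d_-|w_-|^2\le\beta_k\|U''+\mu^2U\|^2,\qquad
\beta_k:=\max_\pm d_\pm\|\Phi_\pm\|^2 .
\end{equation}
Equality holds when $U''+\mu^2U=\overline{\Phi_\pm}$, with the sign that attains
the maximum. Replacing $k$ by $-k$ conjugates $\Phi_\pm$ and preserves $d_\pm$,
so $\beta_k$ is even. Integrating in $k$, we obtain \eqref{E.main} with
$\beta=\sup_{k>0}\beta_k$.

\subsection{}
Next we check that $d_\pm\|\Phi_\pm\|^2=\hat\beta_{\pm,k}$. Multiply
$\Phi_\pm''+\mu^2\Phi_\pm=0$ by $\overline{\Phi_\pm}$, integrate by parts, and
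take imaginary parts. The endpoints contribute equally, and
$\Im\mu^2=2k(1-\alpha)$, so
\[
k(1-\alpha)\|\Phi_\pm\|^2=-\Im\,(e_r\cdot\Phi_\pm')(\gamma)
=\Re\Bigl(i\mu\,\frac{\cos\mu\sigma\pm\cos\sigma}{\sin\mu\sigma}\Bigr).
\]
Here we used $\cot\mu\gamma=(\cos\mu\sigma+1)/\sin\mu\sigma$ and
$-\tan\mu\gamma=(\cos\mu\sigma-1)/\sin\mu\sigma$. With
$z=e^{-(k+i\alpha)\sigma}$ we have $e^{i\mu\sigma}=ze^{i\sigma}$, and thus
\[
i\,\frac{\cos\mu\sigma\pm\cos\sigma}{\sin\mu\sigma}
=\frac{(1\pm z)(1\pm ze^{2i\sigma})}{1-z^2e^{2i\sigma}},\qquad
d_\pm=\frac{(k^2+\alpha^2)(1-|z|^2)}{2k\,(1\pm z)(1\pm\bar z)} .
\]
As $d_\pm$ is real, we may multiply inside the real part. The factor $1\pm z$
cancels, and what remains is \eqref{E.beta}.

\subsection{}\label{S.sharp}
It remains to show that no smaller constant works. Fix $k_0>0$ and let
$\mu_0=1-\alpha+ik_0$. Since $\sin\mu_0\sigma\ne0$, the Dirichlet problem
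\[
V''+\mu_0^2V=\overline{\Phi_\pm}\big|_{k=k_0},\qquad V(\gamma)=V(-\gamma)=0,
\]
has a smooth solution. We choose the sign for which $U=V$ gives equality in
\eqref{E.bessel} at $k_0$. Take a real $\chi\in C_c^\infty(\R)$ with
$\int\chi^2=1$, and set
\[
u_\varepsilon=\varepsilon^{1/2}\chi(\varepsilon\log r)\,r^{\mu_0}V(\theta)\in\D .
\]
For this field
$U=\varepsilon^{-1/2}\widetilde\chi((k-k_0)/\varepsilon)\,V$, where
$\widetilde\chi(t)=\int e^{-its}\chi(s)\,ds$. Let $J_u(k)$ and $J_p(k)$ be the
integrands of \eqref{E.Iu} and \eqref{E.Ip} with the fixed function $V$ in
place of $U$. Then
\begin{align*}
\|\Delta u_\varepsilon\|_\alpha^2
&=\int_\R J_u(k_0+\varepsilon t)\rho(t)\,dt,\\
\|[\Delta,P]_\alpha u_\varepsilon\|_\alpha^2
&=\int_\R J_p(k_0+\varepsilon t)\rho(t)\,dt,
\end{align*}
where $\rho=|\widetilde\chi|^2/2\pi$ is a rapidly decreasing probability
density. As $\varepsilon\to0$, the first integral tends to $J_u(k_0)>0$,
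because $J_u$ is a polynomial. By Fatou's lemma, the lower limit of the second
is at least $J_p(k_0)=\beta_{k_0}J_u(k_0)$. Hence \eqref{E.main} forces
$\beta\ge\beta_{k_0}$, and Theorem~\ref{T.main} is proved.\qed

\section{Poles and blowup of the constant}\label{S.blowup}

Here we prove Proposition~\ref{P.leray} and show that the two conventions in
Theorem~\ref{T.main} are needed.

\subsection{}
On any domain, $(I-P)u$ is a gradient with the same divergence as $u$, so
$\Delta(I-P)u=\nabla\nabla\cdot u$. For $u\in H^2$ this gives the identity
\begin{equation}\label{E.comm}
[\Delta,P]u=(I-P)(\Delta u-\nabla\nabla\cdot u)
\end{equation}
of \cite{LLP}. For $u\in\D$ it says that $[\Delta,P]u=\nabla p$, where $p$ is a
weak solution of \eqref{E.bvp} with $\nabla p\in L^2$. By elliptic regularity
at a flat boundary, $p$ is smooth on $\Kp$. Thus $p$ is always a $0$-pressure,
and it is an $\alpha$-pressure when $u\in\D_\alpha$. This proves the first
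assertion of the proposition.

\subsection{}
The functions $w_\pm$ are entire in $\lambda$ and decay rapidly in vertical
strips. So \eqref{E.AB} is meromorphic, with at most simple poles, located
among the points $j\pi/\sigma$, $j\in\Z\setminus\{0\}$. If it has no pole with
$|\Re\lambda|\le|\alpha|$, then by Cauchy's theorem its inverse transforms along
$\Re\lambda=0$ and $\Re\lambda=-\alpha$ agree, and $u\in\D_\alpha$. In
particular, $\D_\alpha=\D$ for $|\alpha|<\pi/\sigma$.

For general $\alpha$, let
$Q(\lambda)=\prod_{0<|j|\le|\alpha|\sigma/\pi}(\lambda-j\pi/\sigma)$. Replace
$u_\varepsilon$ in Section~\ref{S.sharp} by $Q(r\partial_r-1)u_\varepsilon$.
This multiplies $U$ by $Q(\lambda)$ and removes the poles in the strip, so the
new fields lie in $\D_\alpha$. Both $J_u$ and $J_p$ are multiplied by
$|Q(\lambda)|^2$, which is nonzero at $k_0$. Hence $\bsa$ is optimal on
$\D_\alpha$.

\subsection{}
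Suppose $|\alpha|\ge\pi/\sigma$, and let $\alpha_0=\pm\pi/\sigma$ have the sign
of $\alpha$. Take
\[
u=\chi(\log r)\,r^{1-\alpha_0}\,\theta(\theta^2-\gamma^2)\,e_r,\qquad
\chi\in C_c^\infty(\R),\quad\textstyle\int\chi=1 .
\]
Then $w_+=4\gamma^2$ at $\lambda=-\alpha_0$. For the weight $\alpha_0$ we have
$d_+\sim\alpha_0^2/(\sigma k^2)$ as $k\to0$, so \eqref{E.Ip} diverges and $u$
has no $\alpha_0$-pressure. Since $r^{2\alpha_0}\le1+r^{2\alpha}$, it follows
that $u\notin\D_\alpha$. This finishes the proof of
Proposition~\ref{P.leray}.\qed

\subsection{}
If neither $\alpha\sigma$ nor $(1-\alpha)\sigma$ lies in $\pi\Z$, then $d_\pm$
and $\Phi_\pm$ extend continuously to $k=0$. As $\hat\beta_{\pm,k}\to\frac12$
for $k\to\infty$, the constant $\bsa$ is then finite. So for $\sigma=\pi$ and
$\alpha=\frac32$, for instance, Theorem~\ref{T.main} would be false with
$[\Delta,P]$ in place of $[\Delta,P]_\alpha$.

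If $u$ need not vanish on the sides, no finite constant works for any weight.
Indeed, by \eqref{E.vort}, formulas \eqref{E.Iu} and \eqref{E.Ip} then hold with
$e_r\cdot U'-\mu\,e_\theta\cdot U$ in place of $e_r\cdot U'$. Taking
$V=(e^{i\mu_0\theta},0)$ in Section~\ref{S.sharp} gives $J_u(k_0)=0<J_p(k_0)$.

\section{Proof of Theorem \ref{T.bounded}}\label{S.bounded}

Let $\Omega$ coincide with $\K$ near $0$, where $\sigma\ne\pi$. We may assume
$0\le\beta<1$. Take $\alpha=0$ and let $k\to0$. Then $d_-\to1/\sigma$ and
$\Phi_-\to e_r$ uniformly, so $\hat\beta_{-,k}\to1$. By Theorem~\ref{T.main},
there is a real $u\in\D$ for which $\nabla p=[\Delta,P]u$ satisfies
$\|\nabla p\|_0^2>\beta\|\Delta u\|_0^2$.

We can approximate $\nabla p$ in $L^2$ by gradients of functions
$\phi\in H^1(\K)$ with bounded support. To do so, truncate $p$ at large heights
and multiply by $\chi(\varepsilon\log r)$, where $\chi\in C_c^\infty(\R)$ and
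$\chi(0)=1$; this cutoff has Dirichlet integral $O(\varepsilon)$. In view of
\eqref{E.comm}, some such $\phi$ satisfies
\[
M:=\frac1{\|\nabla\phi\|_0^2}
\Bigl(\int_{\K}(\Delta u-\nabla\nabla\cdot u)\cdot\nabla\phi\Bigr)^2
>\beta\|\Delta u\|_0^2 .
\]

Put $u_j(x)=j^{-1}u(jx)$ and $\phi_j(x)=\phi(jx)$. This dilation preserves $M$
and $\|\Delta u\|_0$, and divides $\|\nabla u\|_0$ by $j$. For large $j$ the
supports lie where $\Omega$ and $\K$ coincide, so extension by zero gives
$u_j\in H^2\cap H^1_0(\Omega,\R^2)$ and $\phi_j\in H^1(\Omega)$. Now use
\eqref{E.comm} on $\Omega$ and pair it with $\nabla\phi_j$. By the
Cauchy-Schwarz inequality, for all large $j$,
\[
\int_\Omega|[\Delta,P]u_j|^2\ge M
>\beta\int_\Omega|\Delta u_j|^2+C\int_\Omega|\nabla u_j|^2 .
\]
Thus \eqref{E.llp} fails.\qed

\end{document}
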